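\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\large\bf A characterization of the $d$-orthogonal polynomials generated by $F(xt-R(t))$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that if the polynomials generated by $F(xt-R(t))$ satisfy a recursion of order $d+1$, then $R$ is a polynomial of degree at most $d+1$. When the degree equals $d+1$, we determine all admissible series $F$ and the recursion coefficients. This gives, for every $d$, the complete list of $d$-orthogonal polynomials with such a generating function.
\end{abstract}

\section{Introduction and main result}

A classical way to characterize a family of orthogonal polynomials is to prescribe the shape of its generating function. The shape $F(xt-\alpha t^2)$ leads to the ultraspherical, Hermite and first kind Chebyshev polynomials; see Anshelevich \cite{An}, where the earlier work of Al-Salam and von Bachhaus is also discussed. Mesk and Zahaf \cite{MZ1} showed that, apart from the monomials, no further solution of a three-term recursion appears when $\alpha t^2$ is replaced by an arbitrary formal power series $R(t)$. They proposed to study the same question for the $(d+1)$-order recursion
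\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+\sum_{l=0}^{d}\gamma_n^lP_{n-l}(x),\quad n\geq0,
\end{equation}
where the $\gamma_n^l$ are complex numbers, $P_0=1$, and $P_n=0$ for $n<0$. The set $\{P_n\}$ is $d$-orthogonal when, in addition, $\gamma_n^d\neq0$ for all $n\geq d$ \cite{Ma}.

For $d\geq2$ only special cases were known. Douak \cite{Do} treated $F=\exp$, and Ben Cheikh and Ben Romdhane \cite{BB} treated the case where $R$ is a monomial of degree $d+1$. The closest result is in a second paper of Mesk and Zahaf \cite{MZ2}. They proved that $R$ is a polynomial of degree at most $d+1$ under any one of three extra hypotheses: certain coefficients of $R$ vanish, $F$ is a generalized hypergeometric series, or $\{P_n\}$ is $d$-symmetric. In the last case they also found $F$. We remove these hypotheses, and we find $F$ for every $R$ of degree $d+1$.

\begin{theorem}\label{main}
Let $d\geq1$. Let $F(t)=\sum_{n\geq0}\alpha_nt^n$ and $R(t)=\sum_{n\geq1}R_nt^n/n$ be complex formal power series with $\alpha_0=1$, $R_1=0$ and $\alpha_n\neq0$ for all $n$. Define the monic polynomials $P_n$ and the numbers $\delta_n$ by
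\[
F(xt-R(t))=\sum_{n\geq0}\alpha_nP_n(x)t^n,\qquad \delta_n=(n+1)\frac{\alpha_{n+1}}{\alpha_n}.
\]
a) If $\{P_n\}$ satisfies \eqref{rec}, then $R$ is a polynomial of degree at most $d+1$. If moreover $\gamma_n^d\neq0$ for all large $n$, the degree is $d+1$.

\noindent
b) Let $R$ be a polynomial of degree $d+1$, and let $e=\gcd\{l\geq1: R_{l+1}\neq0\}$. Then $\{P_n\}$ satisfies \eqref{rec} if and only if there are sequences $\{a_n\}$ and $\{b_n\}$ of period $e$ such that
\begin{equation}\label{aff}
\delta_n=a_n+b_nn\quad\text{for all }n\geq1.
\end{equation}
In that case $\gamma_n^0=0$ and, for $1\leq l\leq d$,
\begin{equation}\label{gam}
\gamma_l^l=\frac{\alpha_1R_{l+1}}{(l+1)\alpha_{l+1}},\qquad
\gamma_n^l=R_{l+1}\frac{\alpha_{n-l}}{\alpha_n}\left(1-\frac{l(n+1)b_n}{(l+1)\delta_n}\right)\quad(n>l).
\end{equation}
\end{theorem}

\begin{corollary}
The set $\{P_n\}$ is $d$-orthogonal if and only if $R$ is a polynomial of degree $d+1$, condition \eqref{aff} holds, and $(d+1)\delta_n\neq d(n+1)b_n$ for all $n>d$.
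\end{corollary}

The conditions $\alpha_0=1$ and $R_1=0$ are normalizations, and $\alpha_n\neq0$ is needed to define $P_n$. For $e=1$, condition \eqref{aff} says that
\[
F'(t)=\alpha_1e^{at}\qquad\text{or}\qquad F'(t)=\alpha_1(1-bt)^{-1-a/b}.
\]
Thus $F$ is then exponential, binomial or logarithmic, whatever the value of $d$. Taking $d=1$ gives the theorem of \cite{MZ1}.

Section \ref{s2} contains the preliminary results, and Theorem \ref{main} is proved in Section \ref{s3}. Section \ref{s4} describes what remains open.

\section{Preliminary results}\label{s2}

We use the notation
\[
q=R'(t)=\sum_{l\geq1}q_lt^l,\qquad z=xt-R(t),\qquad W=F(z)=\sum_{n\geq0}W_n(x)t^n,\qquad \theta=t\partial_t,\qquad N=\theta+1.
\]
So $q_l=R_{l+1}$ and $W_n=\alpha_nP_n$. The coefficient of $t^n$ in a series $f$ is written $f_n$, with $f_n=0$ for $n<0$. Our operators have the form $(Af)_n=\sum_jA_j(n)f_{n-j}$, the sum being finite for each $n$, and we call $A_j$ the $j$th diagonal of $A$. The series $q$ is identified with multiplication by $q$.

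Throughout this section we assume \eqref{rec}. It can be written $XW=xW$, where the only nonzero diagonals of $X$ are
\[
X_{-1}(n)=\frac{\alpha_n}{\alpha_{n+1}},\qquad X_j(n)=\frac{\alpha_n}{\alpha_{n-j}}\gamma_n^j\quad(0\leq j\leq d,\ n\geq j).
\]
Note that $X$ maps polynomials in $t$ to polynomials. We put $E=N^{-1}(X-q)$.

\begin{proposition}\label{p1}
We have $EW_x=W$, and
\begin{equation}\label{comm}
XE-EX=-E^2\quad\text{on }t^2\C[[t]].
\end{equation}
\end{proposition}

\begin{proof}
The chain rule gives $(x-q)W_x=\theta W$. Differentiating $XW=xW$ gives $XW_x=xW_x+W$ and $XW_{xx}=xW_{xx}+2W_x$. Hence $(X-q)W_x=NW$, so $EW_x=W$ and $EW_{xx}=W_x$. Therefore
\[
(XE-EX+E^2)W_{xx}=(xW_x+W)-(xW_x+2W)+W=0.
\]
The polynomials $W_m''$, $m\geq2$, are linearly independent, and \eqref{comm} follows.
\end{proof}

\begin{corollary}
For $k\geq0$ and $f\in t^{k+1}\C[[t]]$,
\begin{align}
XE^kf&=E^kXf-kE^{k+1}f,\label{XE}\\
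(t^{k+1}E^{k+1}f)'&=t^kE^kXf-q\,t^kE^kf.\label{int}
\end{align}
\end{corollary}

\begin{proof}
Iterating \eqref{comm} gives \eqref{XE}. Since $NE=X-q$, it follows that $(N+k)E^{k+1}f=E^kXf-qE^kf$, which is \eqref{int}.
\end{proof}

The next relation was obtained by direct computation in \cite[Proposition 2]{MZ2}.

\begin{corollary}
For $k\geq2d$ and $n\geq k+2$,
\begin{equation}\label{ent}
\sum_{i=0}^{k}\frac{q_iq_{k-i}}{n-i+1}=\sum_{j=-1}^{d}q_{k-j}\left(\frac{n+2}{n-j+1}X_j(n)-\frac{n-k+j}{n-k+j+1}X_j(n-k+j)\right)-Y_k(n),
\end{equation}
where $Y_{2d}(n)=\frac{d+1}{n-d+1}X_d(n)X_d(n-d)$ and $Y_k=0$ for $k>2d$.
\end{corollary}

\begin{proof}
Multiplied on the left by $N$, equation \eqref{comm} becomes
\[
qN^{-1}q=(N+1)XN^{-1}q+q(N^{-1}-1)X-\big((N+1)XN^{-1}-X\big)X.
\]
Apply both sides to $t^{n-k}$ and take the coefficient of $t^n$.
\end{proof}

\begin{proposition}\label{p2}
The series $q$ is a rational function.
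\end{proposition}

\begin{proof}
Let $\mathcal G$ be the space of complex sequences, where two sequences are identified if they agree for large $n$. It is a $\C[s]$-module under $(su)(n)=u(n-1)$. By uniqueness of partial fractions, no nonzero polynomial in $s$ annihilates $h(n)=1/(n+1)$. So $h$ is nonzero in the vector space $\C(s)\otimes_{\C[s]}\mathcal G$, and there is a $\C[s]$-linear map $\Lambda:\mathcal G\to\C(s)$ with $\Lambda(h)=1$. Applying $\Lambda$ to \eqref{ent} gives
\[
\sum_{i=0}^kq_iq_{k-i}s^i=\sum_{j=-1}^dq_{k-j}\big(A_j+B_js^{k-j}\big),\quad k>2d,
\]
where $A_j,B_j\in\C(s)$ do not depend on $k$. Multiply by $t^k$, sum over $k$, and clear denominators. We obtain
\[
q(t)\big(p(s)q(st)-A\big)=Bq(st)+C,
\]
with $0\neq p\in\C[s]$ and $A,B,C\in\C[s,t,t^{-1}]$. Both $p(s)q(st)-A$ and $Bq(st)+C$ are power series in $s$ whose coefficients are Laurent polynomials in $t$. If the first one vanishes, then $q$ is a polynomial. Otherwise, comparing the coefficients of a suitable power of $s$ expresses $q$ as a quotient of Laurent polynomials.
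\end{proof}

To exclude poles of $q$ we shall study the singularities that they produce in $E^kf$.

\begin{proposition}\label{p3}
Suppose that $q$ has no pole in $|t|<1$ and has a nonempty set $T$ of poles on $|t|=1$. For $\tau\in T$, let $\sigma_\tau+1$ be the order of the pole, and put
\[
w=1-t/\tau,\qquad L=\log(1/w),\qquad \kappa_\tau=-\tau\lim_{t\to\tau}w^{\sigma_\tau+1}q(t)\neq0.
\]
Let $k\geq1$ and $f\in t^k\C[t]$. Then $t^kE^kf$ is holomorphic in a disc of radius greater than $1$, slit along the rays $\tau[1,\infty)$. Near $\tau$ it is a convergent series in the monomials $w^iL^j$ with $i\geq-k\sigma_\tau$ and $0\leq j\leq k$. Moreover:

i) if $\sigma_\tau\geq1$, its only term with $i=-k\sigma_\tau$ is $\dfrac{f(\tau)}{k!}\Big(\dfrac{\kappa_\tau}{\sigma_\tau}\Big)^kw^{-k\sigma_\tau}$;

ii) if $\sigma_\tau=0$, its only term with $j=k$ is $\dfrac{f(\tau)}{k!}\kappa_\tau^kL^k$.
\end{proposition}

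\begin{proof}
We integrate \eqref{int} and use induction on $k$, starting from $(tEf)'=Xf-qf$. The induction hypothesis applies to $Xf$, because $X$ maps $t^{k+1}\C[t]$ into $t^k\C[t]$. For $i\neq-1$, the function $w^iL^j$ has a primitive equal to $w^{i+1}$ times a polynomial of degree $j$ in $L$. The function $w^{-1}L^j$ has the primitive $\tau L^{j+1}/(j+1)$. This gives the ranges of $i$ and $j$. The extreme terms come only from $-q\,t^kE^kf$, and their values follow from $-q=\tau^{-1}\kappa_\tau w^{-\sigma_\tau-1}(1+O(w))$.
\end{proof}

We shall combine this with singularity analysis \cite[Chapter VI]{FS}, in the following form. The Taylor coefficients of a function as in Proposition \ref{p3} have a complete asymptotic expansion, obtained by adding the expansions for the individual terms $w^iL^j$ at all $\tau\in T$. The coefficient of $t^n$ in $w^iL^j$ is
\begin{equation}\label{coef}
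\tau^{-n}\,\frac{\partial^j}{\partial y^j}\,\frac{\Gamma(n+y)}{\Gamma(y)\,n!}\bigg|_{y=-i}.
\end{equation}
Its expansion consists of terms $\tau^{-n}n^a\log^bn$ with $a\leq-i-1$ and $b\leq j$. If $i\geq0$, then $b\leq j-1$, since $1/\Gamma$ vanishes at $-i$. For $i=0$ and $j\geq1$, the full coefficient of $\tau^{-n}\log^{j-1}n$ is $j/n$.

\medskip
In the rest of this section, $R$ is a polynomial of degree $d+1$ and $e$ is as in Theorem \ref{main}. Thus $q$ is a polynomial in $t^e$, and $e$ divides $d$. The operator $E$ now has only the diagonals $-1,\dots,d$, and $E_{-1}(n)=1/\delta_n\neq0$. By an exponential polynomial we mean a finite sum $\sum_cc^np_c(n)$, where $c\neq0$ and the $p_c$ are polynomials.

\begin{proposition}\label{p4}
There are exponential polynomials $\Theta,A_{-1},\dots,A_d$ such that $\Theta(n)\neq0$ and
\begin{equation}\label{rel}
\Theta(n)W_n=\sum_{j=-1}^dA_j(n)W_{n-j}'
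\end{equation}
for all large $n$.
\end{proposition}

\begin{proof}
Let $\dot E=NE-EN+E$. Its diagonals are $(j+1)E_j$ for $0\leq j\leq d$. Substituting $X=q+NE$ in \eqref{comm} gives an intertwining relation of Darboux type,
\begin{equation}\label{dar}
Eq=(q+\dot E)E\quad\text{on }t^2\C[[t]].
\end{equation}
Its diagonal $2d$ is the Riccati equation of \cite[Corollary 5]{MZ2}:
\[
q_dE_d(n)=\big(q_d+(d+1)E_d(n)\big)E_d(n-d),\quad n\geq2d+2.
\]
Hence, on each residue class modulo $d$ and for $n\geq d+2$, either $E_d$ is identically zero, or it never vanishes and $1/E_d(n)$ is affine in $n$. Put $\eta_n=1$ in the first case and $\eta_n=1/E_d(n)$ in the second. In both cases the top diagonal of $q+\dot E$ equals $q_d\eta_{n-d}/\eta_n$ for $n\geq2d+2$.

For $m\geq d+2$ define
\[
\mathcal S_m=\{f\in t^2\C[[t]]:(Ef)_n=0\text{ for all }n>m\},\qquad
\mathcal P_m=\{f\in t^2\C[t]:\deg f<m-d\}.
\]
Since $E_{-1}$ never vanishes, the map $f\mapsto(f_{m-d},\dots,f_{m+1})$ identifies $\mathcal S_m/\mathcal P_m$ with $\C^{d+2}$. So the increasing union $\mathcal S$ of the $\mathcal S_m$ has finite dimension modulo $t^2\C[t]$. By \eqref{dar}, it is stable under $q$. Consequently there is a polynomial $\Pi\neq0$ such that $\Pi(q)f$ is a polynomial for every $f\in\mathcal S$. In particular, every $f\in\mathcal S$ is rational.

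Choose $\mu$ with $\Pi(\mu)\neq0$ and put $Q=q-\mu$. Fix $m$, and let $n=m+kd$ with $k\geq0$. By \eqref{dar}, $Q^k$ maps $\mathcal S_m$ into $\mathcal S_n$, and
\begin{equation}\label{sys}
\eta_n\sum_{j=-1}^dE_j(n)(Q^kf)_{n-j}=q_d^k\,\eta_m(Ef)_m,\quad f\in\mathcal S_m.
\end{equation}
If $f\in\mathcal S_m$ and $Q^kf\in\mathcal P_n$, then $f$ is a polynomial, because $Q$ and $\Pi(q)$ are coprime. Comparing degrees, we get $f\in\mathcal P_m$. Thus $Q^k$ induces an isomorphism from $\mathcal S_m/\mathcal P_m$ to $\mathcal S_n/\mathcal P_n$. When $f$ runs over a basis of $\mathcal S_m/\mathcal P_m$, \eqref{sys} is therefore an invertible linear system for the $E_j(n)$.

Next, $(Q^kf)_{n-j}$ is minus the sum of the residues of
\[
(Q/t^d)^kf(t)\,t^{j-m-1}\,dt
\]
at the poles of $f$ and at infinity. At these points $Q/t^d$ is holomorphic and nonzero, so each residue is an exponential polynomial in $k$. Apply Cramer's rule for $m=d+2,\dots,2d+1$, and combine the residue classes by means of $d$th roots of unity. We get exponential polynomials in $n$ with $\Theta(n)\neq0$ and $\Theta(n)E_j(n)=A_j(n)$ for $n\geq d+2$. Now \eqref{rel} follows from $W=EW_x$.
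\end{proof}

Put $\rho(t)=R(t)-tR'(t)$. This polynomial has degree $d+1$, and $\rho(0)=0$. Since $\theta z=z+\rho$, in the coordinates $(z,t)$ we have
\begin{equation}\label{theta}
\theta=t\partial_t+z\partial_z+\rho(t)\partial_z.
\end{equation}

\begin{corollary}\label{sep}
For each residue $r$ modulo $e$, there are ordinary polynomials $\Theta\neq0$ and $A_j$ such that \eqref{rel} holds for all large $n\equiv r\pmod e$.
\end{corollary}

\begin{proof}
We work in $\C[[y,t]]$, where $y=xt$. For $c\neq0$ let $z_c=y-R(ct)/c$. Let $\mathcal C_c$ be the space of finite sums $\sum_{a\geq0}t^aG_a(z_c)$ with $G_a\in\C[[z]]$. Such a representation is unique, and $\mathcal C_c$ contains $\C[y,t]$. Also, $z_c=z_{c'}$ if and only if $c^e=c'^e$.

We claim that if $\Sigma_i\in\mathcal C_{c_i}$, the $c_i^e$ are distinct, and $\Sigma_1+\dots+\Sigma_m$ is a polynomial, then each $\Sigma_i$ is a polynomial. Consider $V=\partial_t+q(c_1t)\partial_y$. In the coordinates $(z_{c_i},t)$ it acts on $\mathcal C_{c_i}$ as
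\[
\partial_t+\big(q(c_1t)-q(c_it)\big)\partial_{z_{c_i}}.
\]
So some power $V^M$ annihilates $\Sigma_1$. By induction on $m$, each $V^M\Sigma_i$ with $i\geq2$ is a polynomial. For $i\geq2$ the polynomial $q(c_1t)-q(c_it)$ is not constant. Looking at the highest power of $t$, we see that $V$ is injective on $\mathcal C_{c_i}/\C[y,t]$. Hence $\Sigma_2,\dots,\Sigma_m$ are polynomials, and so is $\Sigma_1$.

Now write the exponential polynomials of Proposition \ref{p4} as $\Theta(n)=\sum_cc^n\Theta_c(n)$ and $A_j(n)=\sum_cc^nA_{j,c}(n)$. Let $\Sigma_c$ be obtained by substituting $ct$ for $t$, at fixed $x$, in
\[
\Theta_c(\theta)F(z)-\sum_jA_{j,c}(\theta)\,t^{j+1}F'(z).
\]
By \eqref{theta}, $\Sigma_c\in\mathcal C_c$. By \eqref{rel}, $\sum_c\Sigma_c$ is a polynomial. The claim shows that \eqref{rel} remains true for large $n$ if we keep only the terms for which $c^e$ has a given value $c_0^e$. For $n\equiv r\pmod e$, the coefficients of this new relation are $c_0^n$ times polynomials in $n$. As $\Theta(n)\neq0$, the coefficient of $W_n$ is a nonzero polynomial for at least one $c_0$. It remains to divide by $c_0^n$.
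\end{proof}

Let $F_r(z)=\sum_{n\equiv r\ (\mathrm{mod}\ e)}\alpha_nz^n$. Since $z/t$ is a polynomial in $x$ and $t^e$, we have
\begin{equation}\label{Fr}
F_r(z)=\sum_{n\equiv r\ (\mathrm{mod}\ e)}W_n(x)t^n.
\end{equation}

\begin{proposition}\label{p5}
For each residue $r$ modulo $e$, there are constants $a_r,b_r$ such that $\delta_n=a_r+b_rn$ for all large $n\equiv r\pmod e$.
\end{proposition}

\begin{proof}
We compute with polynomials in $t$ whose coefficients lie in $\C[[z]]/\C[z]$. In this quotient all derivatives of all the series $F_i$ are nonzero. Corollary \ref{sep} and \eqref{Fr} give
\begin{equation}\label{ode}
\Theta(\theta)F_r-\sum_{j=-1}^dA_j(\theta)\,t^{j+1}F_{r-j}'=0.
\end{equation}
Let $p=\max(\deg\Theta,\deg A_{-1},1+\deg A_0,\dots,1+\deg A_d)$. Let $u$ and $v$ be the coefficients of $n^p$ in $\Theta$ and $A_{-1}$. For $j\geq0$, let $w_j$ be the coefficient of $n^{p-1}$ in $A_j$. These numbers are not all zero. If $p=0$, then $uF_r=vF_{r+1}'$, so $\delta_n$ is eventually constant on the class $r$. Suppose then that $p\geq1$.

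Let $\rho_0$ be the leading coefficient of $\rho$. For $m\geq1$, formula \eqref{theta} gives
\begin{equation}\label{pow}
\theta^m\big(t^aG(z)\big)=t^a\rho^mG^{(m)}+\rho_0^{m-1}t^{a+(m-1)(d+1)}\big(mzG^{(m)}+cG^{(m-1)}\big)+\cdots,
\end{equation}
where $c$ is a constant and the omitted terms have degree less than $a+(m-1)(d+1)$ in $t$. So the left side of \eqref{ode} is $\rho^{p-1}B$ plus terms of degree at most $(p-1)(d+1)$, where
\[
B=\rho\,\big(uF_r^{(p)}-vF_{r+1}^{(p+1)}\big)-\sum_{j=0}^dw_jt^{j+1}F_{r-j}^{(p)}.
\]
Since $B$ is divisible by $t$, it must vanish. As $e$ divides $d$, its coefficient of $t^{d+1}$ gives
\[
\rho_0vF_{r+1}^{(p+1)}=(\rho_0u-w_d)F_r^{(p)}.
\]
If $v\neq0$, this again says that $\delta_n$ is eventually constant on the class $r$.

If $v=0$, then $w_d=\rho_0u$. Moreover $u\neq0$, since otherwise $B=0$ would force all the $w_j$ to vanish. Now take the coefficient of $t^{(p-1)(d+1)}$ in \eqref{ode} and use \eqref{pow}. The coefficient of $zF_r^{(p)}$ is $pu\rho_0^{p-1}-(p-1)w_d\rho_0^{p-2}=u\rho_0^{p-1}\neq0$. We thus obtain constants $c_1,c_2$ with
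\[
zF_r^{(p)}+c_1F_r^{(p-1)}=c_2F_{r+1}^{(p)}.
\]
This means that $n-p+1+c_1=c_2\delta_n$ for all large $n\equiv r$. Hence $c_2\neq0$, and the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

\noindent\textbf{The proof of a)}

By Proposition \ref{p2}, $q$ is rational. Suppose that it is not a polynomial. Replacing $R(t)$ by $R(ct)$ replaces $P_n(x)$ by $c^nP_n(x/c)$, and so preserves the form of \eqref{rec}. We may therefore assume that Proposition \ref{p3} applies and that $1\in T$. Put $\sigma=\max_{\tau\in T}\sigma_\tau$. We distinguish two cases.

\medskip\noindent
{\bf\textit{Case 1:}} $\sigma\geq1$.

Let $T'=\{\tau\in T:\sigma_\tau=\sigma\}$. For $\tau\in T'$ define $\xi_{\tau,i}(n)$ by the polynomial identity
\[
\sum_{j=-1}^dX_j(n)\tau^jy^{j+1}=\sum_{i=0}^{d+1}\xi_{\tau,i}(n)(1-y)^i.
\]
With $\nabla h(n)=h(n)-h(n-1)$, every sequence $h$ then satisfies
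\begin{equation}\label{nab}
\sum_jX_j(n)\tau^{-(n-j)}h(n-j)=\tau^{-n}\sum_i\xi_{\tau,i}(n)\nabla^ih(n+1).
\end{equation}
Put $M_n=\max_{\tau\in T',\,i}|\xi_{\tau,i}(n)|n^{-i}$. Then $M_n>0$ and $X_j(n)=O(n^{d+1}M_n)$. Fix a subsequence of integers $n$ along which all the ratios $\xi_{\tau,i}(n)n^{-i}/M_n$ converge. For some $\tau_0\in T'$, the corresponding limits $\chi_0,\dots,\chi_{d+1}$ are not all zero. So
\[
\chi(y)=\sum_i\chi_i\,y(y-1)\cdots(y-i+1)
\]
is a nonzero polynomial.

Let $k\geq d+3$. Choose $f\in t^{k+1}\C[t]$ with $f(\tau_0)=1$ and $f=0$ at the other points of $T$. By Proposition \ref{p3} and \eqref{coef},
\[
(E^kf)_n=\sum_{\tau\in T'}\tau^{-n}h_\tau(n)+O(n^{k\sigma-d-3}),
\]
the contributions of $T\setminus T'$ being absorbed in the error term. Each $h_\tau$ is a finite linear combination of terms $n^a\log^bn$. All these terms have $a<k\sigma-1$, except for the term $\beta_kn^{k\sigma-1}$ of $h_{\tau_0}$, where
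\[
\beta_k=\frac{1}{k!\,(k\sigma-1)!}\Big(\frac{\kappa_{\tau_0}}{\tau_0\sigma}\Big)^k.
\]
By \eqref{nab}, along our subsequence,
\[
(XE^kf)_n=\tau_0^{-n}M_nn^{k\sigma-1}\big(\beta_k\chi(k\sigma-1)+o(1)\big).
\]
On the other hand, \eqref{XE} and Proposition \ref{p3} give
\[
(XE^kf)_n=-\tau_0^{-n}n^{(k+1)\sigma-1}\big(k\beta_{k+1}+o(1)\big).
\]
Therefore
\[
\lim\frac{n^\sigma}{M_n}=-\frac{\beta_k}{k\beta_{k+1}}\,\chi(k\sigma-1).
\]
The left side does not depend on $k$, whereas the right side is unbounded as $k\to\infty$. This is a contradiction.

\medskip\noindent
{\bf\textit{Case 2:}} $\sigma=0$.

Let $\mathcal L_m$ be the space of sequences that have an asymptotic expansion
\[
\sum_{a\geq a_0}\ \sum_{b=0}^mc_{a,b}(n)\,n^{-a}\log^bn,
\]
where each $c_{a,b}(n)$ is a finite linear combination of sequences $\lambda^n$ with $|\lambda|=1$. The expansion is unique, because a nonzero combination of this kind cannot tend to $0$. We call the formal series $\sum_ac_{a,m}(n)n^{-a}$ the symbol of the sequence in $\mathcal L_m$. We have $\mathcal L_m\mathcal L_{m'}\subset\mathcal L_{m+m'}$, and symbols are compatible with products and with shifts of $n$.

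Choose $f\in t^{d+3}\C[t]$ with $f(1)=1$ and $f=0$ at the other points of $T$. Put $g_k=E^kf$ and $\kappa=\kappa_1$, and let $1\leq k\leq d+2$. By Proposition \ref{p3}, \eqref{coef} and \eqref{XE}, the sequences $(g_k)_n\in\mathcal L_{k-1}$ and $(Xg_k)_n\in\mathcal L_k$ have the respective symbols
\[
\frac{\kappa^k}{(k-1)!}\,\frac1{n+k}\qquad\text{and}\qquad-\kappa\,\frac{\kappa^k}{(k-1)!}\,\frac1{n+k+1}.
\]
Regard the $d+2$ equations
\[
\sum_{j=-1}^dX_j(n)(g_k)_{n-j}=(Xg_k)_n
\]
as a linear system for the $X_j(n)$. Its determinant $\Delta(n)$ belongs to $\mathcal L_K$, where $K=(d+1)(d+2)/2$. The symbol $\bar\Delta(n)$ is a nonzero constant times the Cauchy determinant $\det\big(1/(n-j+k)\big)$, so it is a nonzero rational function.

By Cramer's rule, $\Delta(n)X_j(n)\in\mathcal L_{K+1}$. The column of symbols on the right side of the system is $-\kappa$ times the column $j=-1$ on the left. Hence the symbol of $\Delta(n)X_j(n)$ is $-\kappa\bar\Delta(n)$ for $j=-1$, and it is $0$ for $j\geq0$.

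Since $q$ is not a polynomial, we can fix $k>2d$ with $q_{k+1}\neq0$. Multiply \eqref{ent} by $\Delta(n)\prod_{j=-1}^d\Delta(n-k+j)$ and take symbols in $\mathcal L_{(d+3)K+1}$. We get
\[
0=-\kappa\,q_{k+1}\Big(1-\frac{n-k-1}{n-k}\Big)\bar\Delta(n)\prod_{j=-1}^d\bar\Delta(n-k+j),
\]
which is false.

\medskip
Thus $q$ is a polynomial. If its degree $m$ exceeded $d$, then \eqref{ent} with $k=2m$ would give $q_m^2/(n-m+1)=0$. So $\deg R\leq d+1$. Finally, if $q_d=0$, then \eqref{ent} with $k=2d$ gives $X_d(n)X_d(n-d)=0$ for all large $n$. This is impossible if $\gamma_n^d\neq0$ for all large $n$.

\bigskip
\noindent\textbf{The proof of b)}

For arbitrary constants $a_r,b_r$, define
\[
\Phi_r(z)=a_rF_r+b_rzF_r'-F_{r+1}'=\sum_{n\equiv r\ (\mathrm{mod}\ e)}(a_r+b_rn-\delta_n)\alpha_nz^n.
\]
Whether or not \eqref{rec} holds, we have the identity
\begin{equation}\label{key}
(a_r+b_r\theta)\big((x-q)F_r\big)-t^{-1}\theta\big(F_{r+1}+b_r\rho F_r\big)=(x-q)\Phi_r(z).
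\end{equation}
Indeed, $t(x-q)=z+\rho$ and $\theta G(z)=(z+\rho)G'(z)$. So $t$ times the left side of \eqref{key} equals
\[
(a_r-b_r)(z+\rho)F_r+b_r\theta(zF_r)-\theta F_{r+1}=(z+\rho)\Phi_r.
\]
By \eqref{Fr}, the left side of \eqref{key} contains only powers $t^n$ with $n\equiv r$, and the coefficient of such a power is
\begin{equation}\label{row}
(a_r+b_rn)\Big(xW_n-\sum_{l=1}^dq_lW_{n-l}\Big)-(n+1)\Big(W_{n+1}-b_r\sum_{l=1}^d\frac{l}{l+1}q_lW_{n-l}\Big).
\end{equation}

Suppose that \eqref{rec} holds, and take $a_r,b_r$ from Proposition \ref{p5}. Then each $\Phi_r$ is a polynomial. If some $\Phi_r$ had degree $k\geq1$, the right side of \eqref{key} would have degree $n=k(d+1)+d$ in $t$. Its leading coefficient would be a nonzero constant, independent of $x$. But by \eqref{rec}, the expression \eqref{row} is a linear combination of $W_{n-d},\dots,W_{n+1}$. These polynomials have distinct positive degrees, so no combination of them is a nonzero constant. Hence all the $\Phi_r$ are constant, which is \eqref{aff}.

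Conversely, suppose that \eqref{aff} holds. Then $\Phi_0=a_0-\alpha_1$, and $\Phi_r=0$ for $r\not\equiv0$. For $n\geq1$ and $r\equiv n$, identity \eqref{key} shows that \eqref{row} equals $-(a_0-\alpha_1)q_n$. Dividing by $\delta_n\alpha_n=(n+1)\alpha_{n+1}$ gives \eqref{rec} with the coefficients \eqref{gam}. For the value of $\gamma_l^l$ we use that $a_l=a_0$ whenever $q_l\neq0$. The case $n=0$ of \eqref{rec} is $P_1(x)=x$. \hfill$\square$

\section{Concluding remarks}\label{s4}

Theorem \ref{main} settles the form of $R$ for every recursion \eqref{rec}, and it determines both $F$ and $R$ in the $d$-orthogonal case. Two questions are not answered here.

First, we have not classified $F$ when $0\neq R$ has degree at most $d$. By part a), such sets are never $d$-orthogonal. Condition \eqref{aff} is not necessary for them: adding a polynomial to an admissible $F$ changes only finitely many $P_n$, so the new set still satisfies \eqref{rec} for some larger $d$.

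Second, the problem raised in \cite{An} for the generating functions $F(xU(t)-R(t))$ remains open, and its answer must include series $F$ that do not occur in Theorem \ref{main}, even for $d=1$. For example, let $0<b<a$ and put
\[
F(t)=1+\log\frac{1-bt}{1-at},\qquad z=\frac{xt-(a+b)t^2}{1-abt^2}.
\]
Then $1-az=(1-axt+a^2t^2)/(1-abt^2)$, and the same formula holds with $a$ and $b$ interchanged. The logarithmic generating function of the Chebyshev polynomials therefore gives
\[
F(z)=1+\sum_{n\geq1}\frac{a^n-b^n}{n}\,C_n(x)t^n,\qquad C_n(2\cos\varphi)=2\cos n\varphi.
\]
The $C_n$, together with the constant $1$, are orthogonal. However, $\delta_n=n(a^{n+1}-b^{n+1})/(a^n-b^n)$ is not affine on any arithmetic progression.

\end{document}
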